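\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}

\newcommand{\rd}{\mathtt{rd}}
\newcommand{\wrt}{\mathtt{wr}}
\newcommand{\arw}{\mathtt{arw}}
\newcommand{\mf}{\mathtt{mf}}
\newcommand{\nop}{\mathtt{skip}}
\newcommand{\ups}{\xrightarrow{\mathtt{up}^*}}
\newcommand{\Wr}{\mathsf{Wr}}
\newcommand{\Arw}{\mathsf{Arw}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\HAck}{\mathbf{F}_{\omega^\omega}}
\newcommand{\exptime}{\textsc{ExpTime}}
\newcommand{\st}[1]{\mathsf{#1}}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\red}{red}

\title{The decidability boundary of safety games\\ under total store order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
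\maketitle

\begin{abstract}
Spengler and Sil studied sixteen variants of turn-based safety games on programs running under Total Store Order (TSO), and proved seven of them undecidable. For each of these seven, and for every assignment of write permissions to processes, we determine whether the game is decidable. In the six variants where only one player moves buffered writes to memory, it is decidable exactly when no process may issue buffered writes to two variables that other processes may also write. Two processes and two Boolean variables suffice for undecidability, while for single-writer programs and for one-variable programs the problem is $\HAck$-complete. The seventh variant has a different boundary and is \exptime-complete on its decidable side. We obtain the corresponding classification for Partial Store Order as well.
\end{abstract}

\section{Introduction}

Under Total Store Order (TSO), the memory model of x86 and SPARC \cite{SSO10}, a write does not reach the shared memory at once. It waits in an unbounded FIFO buffer of the writing process until an \emph{update} moves it there. Finite-state programs therefore have infinite state spaces. State reachability is nevertheless decidable, although not primitive recursive \cite{ABBM10}.

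Spengler and Sil \cite{SS25} introduced games on such programs. Two players alternately execute one instruction in a process of their choice. Player B wants some process to reach a final state, and player A wants to prevent this. Each player may be allowed to perform updates never, before her move, after her move, or at both times. The main result of \cite{SS25} sorts the resulting sixteen variants into four groups. The nine games of groups I, II and IV are \exptime-complete. The seven games of group III are undecidable. They are the six \emph{single-updater games}, in which exactly one player may update, and the \emph{AB game}, in which both players update only after their moves.

The single-updater games express the synthesis of an update controller and the control of a program against an adversarial memory. They are the variants that \cite{SS25} singles out as the most interesting, yet the only known result about them is negative. Its proof uses fences and three variables, two of which are written by two processes. Many concurrent algorithms share less than that. In Peterson's protocol, for example, each process writes its own flag and one common variable.

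In this paper, we find the exact amount of sharing at which the games of group III become undecidable. An \emph{architecture} specifies which variables each process may change by buffered writes and which by atomic read-writes. A variable is \emph{contested} for a process if that process may issue buffered writes to it and another process may change it as well. An architecture is
\begin{itemize}
\item \emph{simple} if a process that has a contested variable issues buffered writes to no other variable;
\item \emph{mixed} if it is not simple, but no process has two contested variables;
\item \emph{doubly contested} if some process has two contested variables.
\end{itemize}
It has an \emph{atomic race} if one process may issue buffered writes, and another one atomic read-writes, to the same variable. Single-writer programs and one-variable programs are simple, and Peterson's protocol is mixed. We call an architecture \emph{nontrivial} if it has at least two processes and allows some buffered write. The trivial ones are simple and have no atomic race, so our algorithms cover them too.

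\begin{thm}\label{thm:main}
For every nontrivial architecture, the safety problem of each game in group III, restricted to programs of that architecture, has the status shown in Figure~\ref{fig:main}.
\end{thm}

\begin{figure}[ht]
\centering
\begin{tabular}{lll}
\toprule
Architecture & Single-updater games (6) & AB game (1)\\
\midrule
simple, no atomic race & $\HAck$-complete & \exptime-complete\\
simple, with an atomic race & $\HAck$-complete & undecidable\\
mixed & decidable, $\HAck$-hard & undecidable\\
doubly contested & undecidable & undecidable\\
\bottomrule
\end{tabular}
\caption{Group III, classified by architecture. The data domain is part of the input. The class $\HAck$ consists of the problems of hyper-Ackermannian complexity.}
\label{fig:main}
\end{figure}

Together with the nine decidable games of \cite{SS25}, this settles decidability for every pair of a variant and an architecture. For the proof, we divide group III into four parts.
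\begin{itemize}
\item Group III.1 (one updater, simple or mixed) is monotone for a well-quasi-order.
\item Group III.2 (one updater, doubly contested) can simulate perfect channel systems.
\item Group III.3 (AB game, simple without atomic races) reduces to a finite game.
\item Group III.4 (AB game, all other architectures) can simulate two-counter machines.
\end{itemize}
Group III.2 is undecidable already for two processes, two variables and two values, and none of these numbers can be lowered. Our methods also classify the seven games under Partial Store Order, a model proposed for future study in \cite{SS25}. There, the single-updater games are decidable for all programs. One entry of Figure~\ref{fig:main} is not tight: for mixed architectures we prove no upper bound that matches the $\HAck$ lower bound.

The main obstacle in the lower bounds is coordination. If a process has pending writes on every variable, it reads nothing from memory, so it cannot be told what the other processes have seen. We show that the alternation of turns can replace this missing communication. The players can be forced to run the processes as if under one central control, with every dispute about their local states settled by a game of Nim.

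\smallskip\noindent
{\bf Related Works.}
The closest work is \cite{SS25}. We take from it the model, the use of moves that hand the opponent an immediate win, and the idea of detecting lost messages by resetting two variables in turn. Spengler \cite{Spe24} later studied a different game, in which one player executes all instructions and the other performs all updates. That game is \textsc{PSpace}-complete and becomes undecidable under fairness assumptions.

Our algorithms for group III.1 follow the pattern known from games on lossy channel systems in which only one player loses messages \cite{ABd08,BBS06}. As noted in \cite{SS25}, those results do not apply to TSO in general, for lack of monotonicity. We recover monotonicity by annotating the buffers and comparing them with the priority embedding of Haase, Schmitz and Schnoebelen \cite{HSS14}. The simulation of a lossy channel by a store buffer is due to Atig et al.\ \cite{ABBM10}. The abstraction for group III.3 is a latest appearance record \cite{GH82}, and the winning strategy for Nim is Bouton's \cite{Bou01}.

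\section{Preliminaries}

\subsection{Well-Quasi-Orders}
A sequence $c_0,c_1,\dots$ in a quasi-order $\preceq$ is \emph{bad} if there are no $i<j$ with $c_i\preceq c_j$. A \emph{well-quasi-order} (wqo) is a quasi-order without infinite bad sequences. Finite products of wqos are wqos.

Consider a finite alphabet in which each letter has priority $0$ or $1$. The \emph{priority embedding} is defined by $a_1\cdots a_l\sqsubseteq w$ if $w=z_1a_1\cdots z_la_l$ for words $z_i$ such that no letter of $z_i$ has higher priority than $a_i$. The empty word embeds only into itself.

\begin{fact}[{\cite[Section 3]{HSS14}}]\label{fact:wqo}
The priority embedding is a decidable wqo.
\end{fact}

Let $F_{\omega^\omega}$ be the function at level $\omega^\omega$ of the fast-growing hierarchy. The class $\HAck$ \cite{Sch16} is closed under complement. It contains every problem solvable in time $h_1(F_{\omega^\omega}(h_2(n)))$ with $h_1,h_2$ primitive recursive.

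\begin{fact}[\cite{SS11,Sch16}]\label{fact:length}
For every increasing primitive recursive $g$ there is a primitive recursive $h$ with the following property. If a sequence $w_0,\dots,w_L$ of words over $p$ letters is bad for the subword order and $|w_i|<g^i(n)$ for all $i$, then $L\le F_{\omega^\omega}(h(n+p))$.
\end{fact}

\subsection{Channel Systems and Machines}
A \emph{perfect channel system} is a finite automaton whose transitions send messages to and receive messages from one initially empty FIFO channel. State reachability and the existence of an infinite run are undecidable, already for the messages $\{0,1\}$ \cite{BZ83}. In a \emph{lossy channel system}, messages may also disappear at any time. Then both problems are $\HAck$-hard \cite{CS08,Sch16}.

We also use that halting of deterministic two-counter machines started with zero counters is undecidable \cite{Min67}, and that acceptance by linearly bounded alternating Turing machines is \exptime-hard \cite{CKS81}.

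\section{Concurrent Programs}

\subsection{Syntax and TSO Semantics}
A \emph{program} consists of finitely many processes that share finitely many variables over a finite, explicitly listed domain. A process is a finite transition system labelled with the instructions below. A subscript on an instruction names the executing process.

A \emph{configuration} consists of a local state for each process, a valuation of the variables (the \emph{memory}), and a \emph{buffer} for each process. A buffer is a word of \emph{messages} $\langle x,d\rangle$, which we write with the oldest message first.
\begin{itemize}
\item $\wrt(x,d)$ appends $\langle x,d\rangle$ to the buffer of the process.
\item $\rd(x,d)$ is enabled if the newest message on $x$ in that buffer has value $d$, or if there is no such message and $x$ has value $d$ in memory.
\item $\arw(x,d,d')$ is enabled if that buffer is empty and $x$ has value $d$ in memory. It sets $x$ to $d'$ in memory.
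\item The fence $\mf$ is enabled if that buffer is empty, and $\nop$ is always enabled.
\end{itemize}
An \emph{update} removes the oldest message from some buffer and stores its value in memory. We write $c\ups c'$ if zero or more updates lead from $c$ to $c'$.

\subsection{Architectures}
An \emph{architecture} consists of the process identifiers, the variables, and two sets of variables $\Wr_\iota$ and $\Arw_\iota$ for each process $\iota$. In a program of this architecture, $\iota$ may use $\wrt$ only on $\Wr_\iota$ and $\arw$ only on $\Arw_\iota$. Its buffer, including the initial one, holds only messages on $\Wr_\iota$. Reads, fences and skips are unrestricted.

A variable $x\in\Wr_\iota$ is \emph{contested} for $\iota$ if $x\in\Wr_\kappa\cup\Arw_\kappa$ for some $\kappa\ne\iota$. Otherwise it is \emph{private} to $\iota$. So an architecture is simple if, for each $\iota$, the set $\Wr_\iota$ is a singleton or consists of private variables. It has an atomic race if $\Wr_\iota\cap\Arw_\kappa\neq\emptyset$ for some $\iota\ne\kappa$.

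\section{Games}

\subsection{TSO Games}
Fix a variant, a program and a set of final local states. A game configuration is a configuration together with the player to move. A move executes one enabled instruction and passes the turn. It is preceded or followed by any number of updates if the variant allows this for the moving player. A game configuration is \emph{final} if A is to move and some process is in a final state. Player B wins the plays that visit a final configuration, and A wins all others. As in \cite{SS25}, games are required to be deadlock-free. The \textbf{safety problem} asks whether A has a winning strategy from a given configuration.

Let $\Win_0$ be the set of final configurations. Obtain $\Win_{i+1}$ from $\Win_i$ by adding the configurations of B with some successor in $\Win_i$ and the configurations of A with all successors in $\Win_i$. Since the game is finitely branching, B wins from $\bigcup_i\Win_i$ and A wins from all other configurations.

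\subsection{Scripts}
We describe all our reductions as games with a central control. Fix a variant, an architecture and a process $\rho$, the \emph{referee}. A \emph{script} is a finite graph with A-nodes, B-nodes and two terminal nodes $\top_A,\top_B$. Each edge is labelled with an instruction of some process, as permitted by the architecture. It leads from a node of one player to a node of the other player or to a terminal node.

Play starts at a given node, with empty buffers and a given memory. The owner of the current node follows an enabled edge, with updates as the variant allows. Player $X$ wins if $\top_X$ is reached or her opponent cannot move. Infinite plays are won by A. An \emph{alarm} on $x=d$ at an $X$-node is an edge to $\top_X$ labelled $\rd(x,d)_\rho$.

The processes other than $\rho$ that occur in labels are called \emph{workers}. We require that each edge labelled with an instruction $e$ of a worker starts a \emph{call}. This is a path
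\[
s_0\xrightarrow{e}s_1\xrightarrow{\nop_\rho}s_2\xrightarrow{\nop_\rho}s_3\xrightarrow{\nop_\rho}s_4
\]
in which $s_0$ is an A-node, the nodes $s_1,s_2,s_3$ are not initial and have no other incoming edges, and $s_0,\dots,s_3$ have no other outgoing edges. There is one exception: in the AB game with a single worker, $s_0,\dots,s_3$ may carry alarms, the same ones at all four nodes.

\begin{lem}\label{lem:script}
From a script with at most two workers, one can construct in polynomial time a TSO game of the same variant, architecture and domain that has the same winner. Its program uses only $\nop$ and the instructions of the script.
\end{lem}

The idea is that the referee stores the current node, while a worker is able to execute any of its instructions. In a call, player A has to move the correct worker and then report this to the referee. If B doubts the report, the workers turn into Nim heaps that encode their states, and the referee turns into a heap that encodes what it believes these states to be. Player A wins this Nim position exactly if the belief is correct. The proof is given in Appendix~\ref{app:script}.

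For single-updater games, a special case is enough. A \emph{central automaton} is a finite automaton labelled with instructions of the referee and of at most two workers. It runs on TSO buffers and memory, with arbitrary updates between its transitions. We require that in every reachable configuration, all worker instructions leaving the current state are enabled.

\begin{cor}\label{cor:central}
Given a central automaton and a single-updater variant, one can construct a game of that variant, with the same architecture and domain, as follows. If B is the updater, she wins iff the automaton can reach a given target state. If A is the updater, she wins iff the automaton has a run with infinitely many instructions.
\end{cor}
\begin{proof}
Turn the states into nodes of the updater. Replace each transition by a path that begins with two skips, then contains the instruction, and is padded with skips so that the owners alternate. An instruction of $\rho$ is executed by the updater, and any other instruction by a call. If B is the updater, add a skip from the target to $\top_B$.

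The opponent never has a choice and is never blocked. Every play yields a run of the automaton. Conversely, the updater can realise every run by placing its updates just before or just after the first skip of each path. Now apply Lemma~\ref{lem:script}.
\end{proof}

\section{Group III.1}\label{sec:one}

In this section, exactly one player updates and every process has at most one contested variable. We show that additional pending messages never hurt the updater, provided that they are inserted in the right places.

Annotate each message in the buffer of $\iota$ with the values that the private variables of $\iota$ will have in memory just after this message is updated. No other process changes these variables, and $\iota$ can execute $\arw$ only when its buffer is empty. So the annotation is determined by the configuration and stays the same while the message is pending.

Give an annotated message priority $1$ if its variable is contested for $\iota$, and priority $0$ otherwise. Write $c\preceq c'$ if $c$ and $c'$ have the same player to move, local states and memory, and each annotated buffer of $c$ is $\sqsubseteq$ the corresponding buffer of $c'$. By Fact~\ref{fact:wqo}, this is a decidable wqo.

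\begin{clm}\label{clm:mono}
Let $c\preceq c'$. The same transitions are enabled at $c$ and $c'$, and their results are again related by $\preceq$. Moreover, if $c\ups d$, then $c'\ups d'$ for some $d'\succeq d$.
\end{clm}
\begin{proof}
Let the annotated buffers of $\iota$ in $c$ and $c'$ be $a_1\cdots a_l$ and $z_1a_1\cdots z_la_l$. They are either both empty or both nonempty. The value that $\iota$ reads from a private variable is given by the annotation of $a_l$, or by the memory if $l=0$.

Suppose that $\iota$ has a contested variable $x$. The word $z_i$ contains a message on $x$ only if $a_i$ is such a message. So the two buffers have the same newest message on $x$, or neither has one. All remaining variables are read from memory. Hence the same transitions are enabled. A write appends the same annotated message to both buffers, and an $\arw$ changes both memories in the same way.

For the second statement, match the update of $a_1$ by the update of $z_1a_1$. In both cases, the private variables receive the values in the annotation of $a_1$. If $a_1$ is a message on $x$, then $x$ receives its value in both cases. Otherwise $z_1$ contains no message on $x$, and $x$ is unchanged in both. The remaining buffers are still related by $\sqsubseteq$.
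\end{proof}

\begin{clm}\label{clm:closed}
Every $\Win_i$ is upward closed if B is the updater, and downward closed if A is the updater.
\end{clm}
\begin{proof}
Let $c\preceq c'$. Then $c$ is final iff $c'$ is. By Claim~\ref{clm:mono}, every move $c\to d$ of the updater is matched by a move $c'\to d'$ with $d\preceq d'$. The moves of her opponent contain no updates. Hence her moves from $c$ and from $c'$ correspond to each other, with results $d\preceq d'$. The claim follows by induction on $i$.
\end{proof}

Encode a configuration as a word. The first letter holds the player to move, the local states and the memory. It is followed by the buffers, separated by markers.

\begin{clm}\label{clm:regular}
The sets $\Win_i$ are effectively regular. For a fixed elementary function $g$ and input size $n$, the automaton for $\Win_i$ has size at most $g^{i+1}(n)$.
\end{clm}
\begin{proof}
The execution of one instruction is described by a finite transducer, and so is $\ups$. The transducer for $\ups$ guesses the new memory and deletes a prefix of each buffer. Of each prefix it remembers only the last message on each variable, in their original order. At the end, it checks that some interleaving of the remembered words produces the guessed memory. This suffices because a forgotten message is overwritten by a later message of the same prefix.

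Thus the move relation has a transducer of elementary size. The set $\Win_{i+1}$ is obtained from $\Win_i$ by a constant number of inverse images and Boolean operations.
\end{proof}

\begin{thm}\label{thm:one}
For simple and mixed architectures, the safety problem of each single-updater game is decidable. For simple architectures it is in $\HAck$. For every nontrivial architecture it is $\HAck$-hard.
\end{thm}
\begin{proof}
Suppose that B is the updater. Compute $\Win_0,\Win_1,\dots$ until two consecutive sets are equal. As long as they differ, let $c_i$ be a shortest element of $\Win_{i+1}\setminus\Win_i$. If $c_i\preceq c_j$ with $i<j$, then $c_j\in\Win_{i+1}\subseteq\Win_j$ by Claim~\ref{clm:closed}, a contradiction. So the sequence is bad, and the computation terminates.

Suppose that A is the updater, and let $c_0$ be the initial configuration. The \emph{rank} of $c$ is the least $i$ with $c\in\Win_i$. A configuration of rank $r>0$ has a successor of rank $r-1$. So if $c_0$ has rank $r$, there is a play prefix $c_0,\dots,c_r$ with ranks $r,\dots,0$. It is bad, because by Claim~\ref{clm:closed}, $c_i\preceq c_j$ would bound the rank of $c_i$ by that of $c_j$. The bad play prefixes from $c_0$ form a finitely branching tree with no infinite branch. This tree is finite, so we can compute its height $L$. Then B wins iff $c_0\in\Win_L$.

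In a simple architecture, all messages of a buffer have the same priority. Represent a configuration by one letter that holds the player to move, the local states, the memory and the newest annotated message (if any) of each buffer. Follow it by the other annotated messages, buffer by buffer, each tagged with its process. If one such word is a subword of another, then the configurations are related by $\preceq$. The bad sequences above therefore give bad sequences for the subword order, over an alphabet of at most exponential size. Their growth is bounded by Claim~\ref{clm:regular} in the first case, and by one message per move in the second. Fact~\ref{fact:length} now gives membership in $\HAck$.

For the lower bound, choose $x\in\Wr_\iota$ and a referee $\rho\ne\iota$. Given a lossy channel system, let $x$ initially hold a fresh value $\#$. In a central automaton, implement sending $m$ by $\wrt(x,m)_\iota\,\wrt(x,\#)_\iota$, and receiving $m$ by $\rd(x,m)_\rho\,\rd(x,\#)_\rho$. Each read of a message $m$ follows a moment at which $x$ held $\#$, so it is served by a newly updated message. Hence every run of the automaton yields a lossy run. Conversely, a lossy run is simulated by keeping the lost messages in the buffer and updating them together with the next message that is received. Corollary~\ref{cor:central} gives a reduction from state reachability if B updates, and from the existence of an infinite run if A updates.
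\end{proof}

\section{Group III.2}\label{sec:two}

Now suppose that a process $\iota$ has two contested variables $x$ and $y$. Let $\kappa_x,\kappa_y\ne\iota$ be processes that may change $x$ and $y$, respectively. They need not be distinct. Take $\rho=\kappa_x$ as the referee, so that there are at most two workers. We build a central automaton over the domain $\{0,1\}$ that simulates a perfect channel.

Both variables are initially $0$. Process $\iota$ writes only the value $1$, so we can regard its buffer as a word over $\{x,y\}$. For $v\in\{x,y\}$, let $\bar v$ be the other variable. A \emph{round on $v$} has three steps.
\begin{enumerate}
\item Execute $\rd(v,1)_\rho$.
\item Reset $v$. If $v\in\Arw_{\kappa_v}$, execute $\arw(v,1,0)_{\kappa_v}$. Otherwise execute $\wrt(v,0)_{\kappa_v}$, followed by $\mf_\rho$ if $\kappa_v=\rho$, and by $\rd(v,0)_\rho$ if $\kappa_v\neq\rho$.
\item Execute $\rd(\bar v,0)_\rho$.
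\end{enumerate}
Only a reset can change a variable to $0$. So step 2 cannot finish before its reset has reached the memory. By induction, the buffers of $\kappa_x$ and $\kappa_y$ are empty outside step 2, and all the reads above are served by the memory. The $\arw$ in step 2 is always enabled, as required of a central automaton.

Let $v_i$ be the variable of the $i$-th round and $t_i$ the moment at which its reset reaches the memory. Let $t_0$ be the start of the run.

\begin{clm}\label{clm:round}
If round $i$ is completed, then both variables are $0$ just after $t_i$, and the messages of $\iota$ updated between $t_{i-1}$ and $t_i$ form a word in $v_i^+$.
\end{clm}
\begin{proof}
By induction, both variables are $0$ just after $t_{i-1}$. Step 1 lies between $t_{i-1}$ and $t_i$ and finds $v_i=1$, so some message on $v_i$ was updated in this interval. Step 3 comes after $t_i$ and finds $\bar v_i=0$. Since $\bar v_i$ has not been reset after $t_{i-1}$, no message on it has been updated since then.
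\end{proof}

Rounds cannot detect that a letter is repeated. We remove this last kind of loss by a code of constant length. To send $0$ or $1$, let $\iota$ append the codeword $xxy$ or $xyy$, respectively. To receive a bit, perform three rounds on the letters of its codeword.

\begin{thm}\label{thm:two}
For every doubly contested architecture, the safety problem of each single-updater game is undecidable, already over the domain $\{0,1\}$.
\end{thm}
\begin{proof}
Replace the operations of a perfect channel system over $\{0,1\}$ as just described. Each of its runs can be simulated by updating one message of $\iota$ before each round, and updating each buffered reset immediately.

Conversely, suppose that the first $j$ receives have consumed exactly the first $j$ codewords at time $t_{3j}$. By Claim~\ref{clm:round}, the next completed receive consumes a word in $x^+x^+y^+$ or $x^+y^+y^+$, according to its bit. This word is a prefix of the sequence of remaining codewords. It has no factor $yx$, whereas every boundary between two codewords is such a factor. So it lies within the first remaining codeword. Having length at least three, it equals that codeword, which is therefore the codeword of the bit received.

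Hence the automaton simulates the channel system exactly. Corollary~\ref{cor:central} gives a reduction from state reachability or from the existence of an infinite run.
\end{proof}

\begin{cor}
Each single-updater game is undecidable for two processes and two Boolean variables, without $\arw$. With three processes, fences are not needed either. It is decidable for one process, for one variable, and for one data value.
\end{cor}
\begin{proof}
Take $\kappa_x=\kappa_y$ and use buffered resets. If there is a third process, make it the referee instead. There are still only two workers, and step 2 uses no fence. Architectures with one process or one variable are simple. With one data value, a buffer matters only through being empty or not, so the game is equivalent to a finite one.
\end{proof}

\section{Group III.3}\label{sec:three}

We turn to the AB game and first assume a simple architecture without atomic races. Here a long buffer offers more choices to the player who moves next. We show that only the last occurrence of each message matters.

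Call $\Wr_\iota$ the \emph{cell} of the buffer of $\iota$. Any two cells are disjoint or are the same singleton. Replace each message by the valuation of the cell that its update produces, and call such a valuation a \emph{letter}. For a singleton cell this is the written value, and for a cell of private variables it is the annotation from Section~\ref{sec:one}.

An update now overwrites a whole cell. A process reads the variables of its cell from its newest letter, if there is one. A write appends the valuation that the process currently sees, with one entry changed. We allow buffers to be arbitrary words of letters. The original game is a part of this game that is closed under moves.

\begin{clm}\label{clm:dom}
Let $e\ups\hat e$, where $e$ and $\hat e$ have the same player to move, the same memory and the same set of empty buffers. Then every successor of $\hat e$ is a successor of $e$.
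\end{clm}
\begin{proof}
Each nonempty buffer has the same newest letter in $e$ and $\hat e$. So the same instructions are enabled, and writes append the same letters. An enabled instruction commutes with the updates from $e$ to $\hat e$. For an $\arw$, this holds because there are no atomic races, so its variable lies in the cell of no nonempty buffer. The player at $e$ can thus execute the instruction, catch up on these updates, and continue as from $\hat e$.
\end{proof}

Let $\last(w)$ be the word obtained from $w$ by keeping only the last occurrence of each letter. Put $\red(\varepsilon)=\varepsilon$ and $\red(wb)=\last(w)\,b$ for a letter $b$. Write $c\equiv c'$ if $c$ and $c'$ become equal when $\red$ is applied to all buffers.

\begin{clm}\label{clm:lar}
Every $\Win_i$ is a union of $\equiv$-classes.
\end{clm}
\begin{proof}
This is clear for $i=0$. Assume it for $i$, and let $c\equiv c'$. Consider a move from $c$ that consists of an instruction leading to $d$ and updates $d\ups e$. The same instruction is enabled at $c'$. It leads to some $d'\equiv d$, because $\red(wb)=\last(\red(w))\,b$. We construct $\hat e$, related to $e$ as in Claim~\ref{clm:dom}, and $e'\equiv\hat e$ with $d'\ups e'$.

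Updates to different cells commute, so we treat each cell separately. If a cell is not updated between $d$ and $e$, we do not update it for $\hat e$ or $e'$ either. Otherwise, let $a$ be the last letter stored in it, and let $\iota$ be the process it came from. If the buffer of $\iota$ is empty in $e$, no further updates are needed for $\hat e$. If not, write this buffer in $d$ as $wb$, and continue to update it up to the last occurrence of $a$ in $w$. The cell again holds $a$, and the buffer is still nonempty. This defines $\hat e$.

To define $e'$, consider each buffer of the cell, taking the buffer of $\iota$ last. If it is empty in $\hat e$, empty it in $d'$ as well. Otherwise it has the forms $wb$ in $d$, $sb$ in $\hat e$ and $w'b$ in $d'$, where $s$ is a suffix of $w$ and $\last(w')=\last(w)$. Then $\last(s)$ is a suffix of $\last(w)$. If these two are equal, do nothing. If not, let $a'$ be the letter that precedes this suffix in $\last(w)$, and update $w'$ up to its last occurrence of $a'$. The remainder $s'$ satisfies $\last(s')=\last(s)$. For the buffer of $\iota$, the last letter updated is $a$, whether or not the buffer is emptied. Hence $e'\equiv\hat e$.

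The configurations $e$ and $\hat e$ agree on being final, and the player to move has at least as many options at $e$ as at $\hat e$. If B is to move at $c$, then $e\in\Win_i$ therefore implies $\hat e\in\Win_i$, and so $e'\in\Win_i$. If A is to move at $c$, then $e\notin\Win_i$ implies $\hat e\notin\Win_i$, and so $e'\notin\Win_i$. By symmetry, $c\in\Win_{i+1}$ iff $c'\in\Win_{i+1}$.
\end{proof}

\begin{thm}\label{thm:three}
For every simple architecture without atomic races, the safety problem of the AB game is in \exptime. For every nontrivial architecture it is \exptime-hard.
\end{thm}
\begin{proof}
By Claim~\ref{clm:lar}, the winner does not change if we apply $\red$ initially and after each move. For a fixed architecture, the number $p$ of letters is polynomial, and a reduced buffer has length at most $p+1$. So the resulting finite game has exponential size, and it can be solved in time polynomial in that size.

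For hardness, take a linearly bounded alternating Turing machine and an input. By rotating the tape, convert them in polynomial time into an alternating machine that keeps at most $N$ symbols in a queue and never receives from an empty queue. Choose $x\in\Wr_\iota$ and $\rho\ne\iota$. Our script sends the $j$-th symbol $\sigma$ by a call to $\wrt(x,(j\bmod(N+2),\sigma))_\iota$. Initially $x$ holds a value with number $0$. The script stores the number $t$ of the last symbol received, modulo $N+2$. Every node carries alarms on all values of $x$ whose number is not $t$.

To receive, A executes a skip that increments $t$, and then B reads the symbol from $x$. The pending messages and the value in memory have pairwise distinct numbers. So A must update exactly one message after this skip, and any other update by either player lets her opponent use an alarm. Thus the queue is perfect. Let B make the existential and A the universal choices, and let acceptance lead to $\top_B$. Then B wins iff the machine accepts, and Lemma~\ref{lem:script} completes the reduction.
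\end{proof}

\section{Group III.4}\label{sec:four}

In the AB game, every architecture not covered by Section~\ref{sec:three} has processes $\iota\ne\rho$ and a variable $x\in\Wr_\iota$ such that
\begin{enumerate}
\item[(a)] $x\in\Arw_\rho$, or
\item[(b)] $x\in\Wr_\rho$, and $\Wr_\iota$ contains a second variable $y$.
\end{enumerate}
We use $\iota$ as the only worker. Its buffer will be a lossy queue, but the script will decide which player controls the losses at each receive.

Let $\Sigma$ be an alphabet, and use the domain $\Sigma\uplus\{0,1\}$ with all variables initially $0$. The script will never send the same letter twice in succession. The \emph{queue} is the sequence of letters from $\Sigma$ pending in the buffer of $\iota$. A \emph{receive by $X$} consists of a move of $X$ to an intermediate node and a move of her opponent. All nonterminal nodes other than these intermediate ones are \emph{quiet}.
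\begin{enumerate}
\item[(a)] Sending $m$ is a call to $\wrt(x,m)_\iota$. Quiet nodes have alarms on all nonzero values of $x$. To receive, $X$ executes a skip. The intermediate node has an alarm on $x=0$, and for each $m\in\Sigma$ an edge $\arw(x,m,0)_\rho$ that returns $m$.
\item[(b)] Sending $m$ consists of calls to $\wrt(x,1)_\iota$ and $\wrt(y,m)_\iota$. The script stores the last letter $\ell$ returned, initially $0$. Quiet nodes have alarms on $x=1$ and on all values of $y$ other than $\ell$. To receive, $X$ executes $\wrt(x,0)_\rho$. The intermediate node has alarms on $x=1$ and $y=\ell$, and for each $m\in\Sigma\setminus\{\ell\}$ an edge $\rd(y,m)_\rho$ that returns $m$.
\end{enumerate}
A player is \emph{honest} if she uses an alarm whenever she can, and otherwise updates only as follows. After starting her own receive, she updates the buffer of $\iota$ up to and including the first letter of the queue, and then empties the buffer of $\rho$. After her move in a receive of the opponent, she empties the buffer of $\rho$.

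\begin{clm}\label{clm:honest}
Suppose that $X$ is honest and never has to receive from an empty queue. Then her opponent can never use an alarm. Until $X$ uses one, each receive removes a nonempty prefix of the queue and returns its last letter, and the queue is not shortened at any other time. In a receive by $X$, the prefix is a single letter.
\end{clm}
\begin{proof}
Call a configuration at a quiet node \emph{clean} if the buffer of $\rho$ is empty, $x=0$, and, in case (b), $y=\ell$. The initial configuration is clean, and no alarm is enabled in a clean configuration.

Any nonempty sequence of updates from a clean configuration enables an alarm. In case (a), it makes $x$ nonzero. In case (b), it either sets $x$ to $1$ or consists of a single message on $y$. That message carries the first letter of the queue, which differs from the preceding letter $\ell$. So the opponent cannot update from a clean configuration without losing.

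It remains to check that receives restore cleanness. In a receive by $X$, her updates deliver the first letter $m$. In case (b) they also leave $x=0$, and $m\neq\ell$. So no alarm is enabled, and the opponent must take the edge that returns $m$. This instruction yields a clean configuration.

In a receive by the opponent, either $X$ has an alarm, or the memory holds the last letter $m$ of a nonempty removed prefix, with $m\ne\ell$ in case (b). Then $X$ takes the edge that returns $m$. In case (a), this resets $x$. In case (b), either $x=0$ in memory already or the reset is still pending, and $X$ now updates it. Again the result is clean.
\end{proof}

Each player can now keep her own copy of two counters. She can decrease her copies, but cannot touch those of an honest opponent.

\begin{thm}\label{thm:four}
If an architecture is not simple or has an atomic race, then the safety problem of the AB game is undecidable, already over a fixed domain and without fences.
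\end{thm}
\begin{proof}
Let $\Sigma=\{a_t,b_t,\#_t\mid t\in\mathbb Z_8\}$. A \emph{segment} with index $t$ and value $n$ is the word $(a_tb_t)^n\#_t$. Indices $0,1,2,3$ modulo $4$ denote, in this order, A's copies of the two counters and B's copies of the two counters. The script starts by sending $\#_0\#_1\#_2\#_3$.

To simulate one step of a two-counter machine, the script processes the four segments in the queue in order. The owner of segment $t$ performs receives until $\#_t$ is returned. She loses as soon as the returned letters cease to be a prefix of a word in $(a_tb_t)^*\#_t$. For each returned $b_t$ the script sends $a_{t+4}b_{t+4}$, and for $\#_t$ it sends $\#_{t+4}$.

If the step increments a counter, the script sends one additional pair in both copies of that counter. If the step tests a counter and decrements it when positive, the script omits the first pair of each copy, if there is one. It also records whether there was one. If the two records agree, the machine branches accordingly. Otherwise, the player whose copy appeared to be zero loses. When the machine halts, the script goes to $\top_B$. Skips are inserted to make the owners of nodes alternate.

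Suppose that $X$ is honest. While segment $t$ is processed, the queue contains only parts of segments $t,\dots,t+4$. So every letter with index $t$ belongs to the current segment. By Claim~\ref{clm:honest}, unless $X$ wins earlier, the processing ends after finitely many receives and removes exactly this segment. The number of pairs returned is at most the value of the segment, with equality if $X$ owns it. In particular, $X$ never receives from an empty queue.

By induction, the copies of $X$ hold the true counter values, and those of her opponent hold at most the true values. If the two records of a test agree, they are therefore correct. If they disagree, it is the opponent whose copy appeared to be zero. So $X$ wins, or the play follows the true run of the machine. Hence an honest B wins if the machine halts, and an honest A wins if it does not. Lemma~\ref{lem:script} completes the reduction.
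\end{proof}

Theorems~\ref{thm:one}, \ref{thm:two}, \ref{thm:three} and~\ref{thm:four} together prove Theorem~\ref{thm:main}.

\section{Partial Store Order}

Under Partial Store Order (PSO), a process has a separate FIFO buffer for each variable. We keep the instruction set above, with $\mf$ and $\arw$ requiring all buffers of the executing process to be empty. In particular, there is no store-store fence.

\begin{thm}
Fix a nontrivial architecture. Under PSO, the safety problem of each single-updater game is $\HAck$-complete. For the AB game it is undecidable if there is an atomic race, and \exptime-complete otherwise.
\end{thm}
\begin{proof}
The lower bounds in Theorems~\ref{thm:one} and~\ref{thm:three}, and case (a) of Theorem~\ref{thm:four}, use a single variable. On such programs PSO and TSO coincide.

For the upper bounds, note that every PSO buffer holds messages on one variable. Compare buffers by $\sqsubseteq$, with equal priorities and no annotations. Related buffers are both empty or have the same newest message, and updating $z_1a_1$ has the same effect as updating $a_1$. So Claim~\ref{clm:mono} holds, and the rest of Section~\ref{sec:one} applies as for a simple architecture.

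For the AB game, let the cell of a buffer be its variable. Cells are equal or disjoint. Without atomic races, an enabled $\arw$ does not touch the cell of any nonempty buffer. These are the only properties of the architecture used in Claims~\ref{clm:dom} and~\ref{clm:lar}.
\end{proof}

\section{Conclusion and Future Work}

We have determined for which architectures the TSO games of group III are decidable. With one updater, undecidability needs a process with two contested variables, so that each can reveal skipped writes to the other. If both players update after their moves, less sharing suffices, because the program can choose which of them is able to lose messages.

Several refinements remain open. The first is the exact complexity of single-updater games on mixed architectures. Our order nests one subword order inside another there, so Fact~\ref{fact:length} does not apply. The second is whether single-updater games with two processes and two variables are decidable when both fences and atomic read-writes are forbidden. It would also be natural to classify the games by read permissions, and for liveness objectives.

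\appendix
\section{Implementation of Scripts}\label{app:script}

We prove Lemma~\ref{lem:script}. All transitions below are labelled $\nop$ unless stated otherwise. A process that is neither the referee nor a worker gets one state and no transitions, and we ignore it from now on.

\subsection{The Construction}

\paragraph{The endgame.}
The referee and each worker contain the following states and transitions, for a bound $H$ fixed below:
\begin{align*}
&\st{heap}_i\to\st{heap}_j\quad(0\le j<i\le H), && \st{heap}_0\to\st{out}, && \st{out}\to\top_A,\ \top_B,\\
&\st{spare}\to\st{check}, && \st{check}\to\st{parry},\ \top_B, && \st{parry}\to\st{heap}_0,\ \top_A.
\end{align*}
Both $\top_A$ and $\top_B$ have a self-loop, and the copies of $\top_B$ are the final states. So B wins once a process enters $\top_B$. If it was A who moved there, B takes the self-loop.

\paragraph{Workers.}
A worker $\kappa$ has states $\st{rest}_b$ and $\st{busy}_{b,e}$. Here $b\in\{0,1\}$ is its \emph{phase}, and $e$ is either an instruction of $\kappa$ in the script or one of two \emph{probes}, named $1$ and $2$.

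Assign distinct positive integers $[\kappa,b,e]$ to the busy states, so that different workers use disjoint bit positions. Then the bitwise exclusive or ($\oplus$) of one code per worker determines each of these codes. Let $H$ be the number in which all the bit positions used are set. As there are at most two workers, $H$ can be kept polynomial. The transitions are:
\begin{itemize}
\item $\st{rest}_b\to\st{busy}_{b,e}$, labelled $e$ if $e$ is an instruction;
\item $\st{busy}_{b,e}\to\st{rest}_{1-b}$ if $e$ is an instruction (\emph{accepting});
\item $\st{busy}_{b,e}\to\st{heap}_{[\kappa,b,e]}$ (\emph{closing});
\item $\st{busy}_{b,e}\to\top_A$ and $\st{rest}_b\to\st{spare}$.
\end{itemize}

\paragraph{The referee.}
Outside the endgame, the referee stores a phase $b_\kappa$ for each worker $\kappa$. Every script node other than the nodes $s_0,s_1,s_2$ of a call is a state of the referee, with its script edges. Terminal nodes are identified with the endgame states of the same name. Each such A-node has an extra \emph{forfeit} transition to $\top_B$, and each such B-node has one to $\top_A$.

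For a call to instruction $e$ of worker $\kappa$, the nodes $s_0,s_1,s_2$ are merged into one state $\st{wait}$. It has the following transitions:
\begin{itemize}
\item one to $s_3$, which flips $b_\kappa$;
\item for each alarm of the call, the corresponding reads to $\top_A$ and to $\top_B$;
\item one to $\st{spare}$;
\item a \emph{declaration}, to $\st{heap}_K$ with $K=[\kappa,b_\kappa,e]\oplus\bigoplus_{\lambda\ne\kappa}[\lambda,b_\lambda,1]$.
\end{itemize}
The state $s_3$ has extra transitions to states $\st{test}_1$ and $\st{test}_2$. The state $\st{test}_\beta$ has a transition to $\st{spare}$ and a declaration to $\st{heap}_K$ with $K=\bigoplus_\lambda[\lambda,b_\lambda,\beta]$. In both formulas, $\lambda$ ranges over workers.

Initially, the referee is at the initial node, the owner of that node is to move, all workers rest, and all phases are $0$. Every state of the referee has an outgoing $\nop$, so the game is deadlock-free.

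\paragraph{Faithful plays.}
A play is \emph{faithful} as long as it mirrors the script. Outside calls, the players move the referee along script edges. The four edges of a call correspond to four moves: A moves $\kappa$ to $\st{busy}_{b_\kappa,e}$, B accepts, A moves the referee to $s_3$, and B moves it to $s_4$. Alarms are taken in the referee. Faithful plays correspond to plays of the script move by move, with the same updates. Between calls, all workers rest in the phases that the referee stores.

\subsection{Winning the Endgame}

Call a configuration \emph{secure} if
\begin{itemize}
\item some process is in $\top_A$, and none is in $\st{check}$, $\st{out}$ or $\top_B$;
\item the referee is in the endgame or in a state $\st{wait}$ or $\st{test}_\beta$; and
\item if B is to move, no alarm is enabled.
\end{itemize}

\begin{clm}\label{clm:secure}
Player A wins from every secure configuration.
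\end{clm}
\begin{proof}
Player A never updates. If B has moved a process to $\st{check}$, A moves it to $\st{parry}$. If B has moved a process to $\st{out}$, A moves it to $\top_A$. If B has moved the referee to $s_3$, or an alarm of $\st{wait}$ is enabled, A moves the referee to $\top_A$. Otherwise she takes the self-loop at $\top_A$.

At most one of these responses is needed at a time. Indeed, a state $\st{wait}$ has alarms only if there is a single worker, and that worker is then in $\top_A$. So the configuration is secure after each move of A, and B has no transition into $\top_B$. Here we use that $\st{wait}$ has alarms only in the AB game, where B cannot update before her move.
\end{proof}

\begin{clm}\label{clm:nim}
If all processes are in heap states, the player to move wins iff the $\oplus$-sum of the heap sizes is nonzero.
\end{clm}
\begin{proof}
A nonzero sum can be made zero by reducing one heap, and reducing a heap in a position with sum zero makes the sum nonzero \cite{Bou01}. The player who always restores the sum zero thus eventually forces her opponent to move to $\st{out}$. She then moves to her own terminal state. For A, the result is secure.
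\end{proof}

\begin{clm}\label{clm:spare}
Suppose that each process is in a heap state, in a rest state or in $\st{spare}$, and at least one is in $\st{spare}$. Then B wins, whoever is to move.
\end{clm}
\begin{proof}
If A moves to $\st{check}$ or $\st{out}$, then B moves on to $\top_B$. If A makes a worker busy, B closes it. Otherwise, B reduces a heap or moves a resting worker to $\st{spare}$, as long as this is possible.

Unless B has already won, after finitely many moves it is her turn and all processes are in $\st{heap}_0$ or $\st{spare}$. At least one is still in $\st{spare}$, and B moves it to $\st{check}$. Player A must move it to $\st{parry}$, and B moves it to $\st{heap}_0$. Now every move of A leads to $\st{check}$ or $\st{out}$, so B wins.
\end{proof}

\subsection{Punishing Deviations}

Let $X$ be the winner of the script. She follows her winning strategy faithfully. If her opponent stays faithful too, $X$ wins. For $X=A$, this uses Claim~\ref{clm:secure} when $\top_A$ is reached. A player who is blocked in the script has to deviate. It remains to show that $X$ wins after the first deviation of her opponent. At that moment no alarm is enabled for the opponent, since the strategy of $X$ is winning. From then on, $X$ performs no updates.

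Suppose first that the referee is at a script node, which the opponent owns. She loses if she takes the forfeit transition. If she moves a worker, then $X$ takes the forfeit transition and wins. This leaves the move of B from $s_3$ to a test state, and deviations while the referee is in $\st{wait}$.

\paragraph{Deviations of B.}
Consider a situation in which the referee is in $\st{wait}$ or $\st{test}_\beta$, one worker is busy, and the others are resting or closed. Suppose that B neither accepts nor closes the busy worker. Her move cannot reach $\st{check}$ or $\st{out}$, because no process is in $\st{spare}$ or $\st{heap}_0$. If she has moved the referee to $s_3$, or an alarm is now enabled, A moves the referee to $\top_A$. Otherwise A moves the busy worker to $\top_A$, or takes the self-loop if it is already there. The result is secure. So B must accept or close. In particular, she must close a worker that is busy with a probe.

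Two deviations remain. If B closes $\kappa$ instead of accepting, A takes an alarm if one is enabled. If not, she probes the other worker, if any, with probe $1$, and then makes the declaration. If B moves from $s_3$ to $\st{test}_\beta$, then A probes the workers one after the other with probe $\beta$, and makes the declaration. In both cases, all processes end in heap states with sum zero and B to move. So A wins by Claim~\ref{clm:nim}.

\paragraph{Deviations of A.}
Suppose that A deviates while the referee is in the state $\st{wait}$ of a call to instruction $e$ of $\kappa$. Player B takes an alarm as soon as one is enabled. Her other moves are skips without updates, so A never finds an alarm enabled.

While the referee is in $\st{wait}$, B accepts if A moves $\kappa$ to $\st{busy}_{b_\kappa,e}$. She closes every other busy state, and at test states she closes all busy states. Accepting flips the phase of $\kappa$, so it happens at most once. After finitely many such exchanges, A must do one of the following.
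\begin{enumerate}
\item She reduces a heap or moves a process to $\st{spare}$. Then B moves the referee to $\st{spare}$, unless it is already there, and wins by Claim~\ref{clm:spare}.

\item She makes the declaration $K$. If some worker is resting, B moves it to $\st{spare}$ and wins by Claim~\ref{clm:spare}. Otherwise all workers are closed. Then B wins by Claim~\ref{clm:nim}, provided that the declaration is \emph{false}, meaning that $K$ is not the $\oplus$-sum of their codes. The declaration of $\st{wait}$ is false, since B never closes $\kappa$ in $\st{busy}_{b_\kappa,e}$.

\item She moves from $\st{wait}$ to $s_3$. Because she has deviated, either some worker is closed, or $\kappa$ still rests in its old phase. In the first case, B chooses $\beta$ such that the code of this worker is not a code of probe $\beta$. In the second case, she chooses $\beta=1$. She then moves to $\st{test}_\beta$.

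However A continues, the declaration of $\st{test}_\beta$ will be false. In the first case this is due to the closed worker. In the second, $\kappa$ can only be closed with its old phase, while the referee has stored the new one. So B wins as in items 1 and 2.
\end{enumerate}
Thus the winner of the script also wins the TSO game, which proves Lemma~\ref{lem:script}.\qed

\end{document}
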